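\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem*{Notations}{Notations}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
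\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sd}{\mathsf d}
\newcommand{\sg}{\mathsf g}
\newcommand{\sj}{\mathsf j}
\newcommand{\sm}{\mathsf m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[The lifetime of nonlinear quasimodes]
{The lifetime of nonlinear quasimodes near elliptic periodic geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nonlinear quasimodes of frequency $1/h$ on an elliptic periodic geodesic are
known to survive the nonlinear Schr\"odinger flow for a time
$\mu^{-1}\ln(1/h)$, where $\mu$ is the size of the nonlinear potential. We show
that, below an amplitude threshold and for a set of frequencies of density one,
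they survive for longer than any power of $1/h$. No symmetry is assumed, and the
manifold is arbitrary away from the geodesic. Above the threshold we prove
orbital instability on the logarithmic time scale. The focussing threshold is an
explicit constant. The defocussing threshold is $\mu\sim h^{-1/2}$ whenever the
cross-section of the beam varies along the geodesic, and it is caused by a
parametric resonance.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behaviour of solutions to
\begin{equation}\label{nls}
\left\{\begin{aligned}
&i\p_tu=-\Delta_gu+\sigma|u|^pu,\\
&u(0)=u_0,
\end{aligned}\right.
\end{equation}
which are concentrated on an elliptic periodic geodesic of a compact manifold.
The power $p\ge2$ is an even integer. The equation is defocussing for $\sigma=1$
and focussing for $\sigma=-1$.

Linear quasimodes on such a geodesic go back to Babi\v c-Lazutkin \cite{BL} and
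Ralston \cite{Ral}. Their nonlinear evolution on the round sphere was studied by
Burq-G\'erard-Tzvetkov \cite{BGT} and Banica \cite{Ban}. Without symmetry,
nonlinear quasimodes were constructed by Thomann \cite{Tho} on surfaces, and by
Albin-Christianson-Marzuola-Thomann \cite{ACMT} in every dimension. It is proved
in \cite[Theorem 1.2 and Proposition 8.1]{ACMT} that the true solution follows
the quasimode for the time allowed by Gronwall's inequality. This time tends to
zero whenever the nonlinear potential grows like a power of the frequency. The
authors also suggest \cite[\S7.3]{ACMT} that the sign of the nonlinearity may
matter for stability. We are not aware of a result beyond the Gronwall time on a
general manifold. Long time stability theorems for standing waves such as
\cite{FGL,BFLM} use a description of the whole spectrum of $\Delta_g$, which is
not available here.

From now on $(M,g)$ is a smooth compact Riemannian manifold without boundary, of
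dimension $d=n+1\ge2$, and $\Gamma$ is a simple periodic geodesic with orientable
normal bundle. We scale its length to $2\pi$, and write $U_\rho$ for the tube of
radius $\rho$ around it. We assume that the linearized Poincar\'e map has
eigenvalues $e^{\pm2\pi i\omega_1},\dots,e^{\pm2\pi i\omega_n}$, where
$\omega\in\RR^n$ satisfies, for some $c,\tau>0$,
\begin{equation}\label{dio}
|j+\omega\cdot m|\ge c\,(1+|m|)^{-\tau},\qquad (j,m)\in(\ZZ\times\ZZ^n)\setminus\{0\}.
\end{equation}
This is the hypothesis of \cite{Tho}, and almost every $\omega$ satisfies it. The
small parameter is $h=1/k$, with $k$ a large integer. Fix $\kappa>0$ and
$s\in\RR$ such that
\[
\theta:=p\Big(\frac{d-1}4-s\Big)<1,\qquad\text{and set}\qquad\mu=\kappa h^{-\theta}.
\]
The condition $\theta<1$ is the one in \cite{ACMT}. We denote by $\phi_h$ the
nonlinear quasimode built on the transversal ground state; its construction is
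recalled in Section \ref{S:quasi}. It satisfies
\begin{equation}\label{qm}
-\Delta_g\phi_h+\sigma|\phi_h|^p\phi_h=\lambda(h)\phi_h+\cO(h^\infty),\qquad
\|\phi_h\|_{L^2}\sim h^s,\qquad\|\phi_h\|_{L^\infty}^p\sim\mu,
\end{equation}
and it is $\cO(h^\infty)$ outside $U_{h^{1/2-\delta}}$ for every $\delta>0$. In
this notation the time obtained in \cite{ACMT} is $c_0\mu^{-1}\ln(1/h)$.

The thresholds are expressed through Jacobi fields. Let $x$ be arclength on
$\Gamma$. After choosing the signs of the $\omega_i$ suitably, there are complex
normal Jacobi fields $Y_1,\dots,Y_n$ with $Y_i(x+2\pi)=e^{2\pi i\omega_i}Y_i(x)$
and $\Im g(\nabla_xY_i,\overline{Y_i})=1$. The \emph{cross-section} of the beam
is the positive periodic function $\cA=|\det(Y_1,\dots,Y_n)|$, computed in an
orthonormal frame. For $q\in\ZZ$ we put
\begin{equation}\label{gamma}
\gamma_q=\frac{c_{n,p}}{2\pi}\int_0^{2\pi}e^{-iqx}\cA(x)^{-p/2}dx,\qquad
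c_{n,p}=\frac p2(2\pi)^{-\frac p2}\pi^{-\frac{np}4}\Big(1+\frac p2\Big)^{-\frac n2},
\end{equation}
and $\kappa_*=1/(2\gamma_0)$.

Our main result replaces the Gronwall time by an arbitrary power of $1/h$.

\begin{theorem}\label{T:1}
Assume one of the following:
\begin{itemize}
\item[(i)] $\sigma=1$ and $\theta<1/2$;
\item[(ii)] $\sigma=-1$, and either $\theta<0$, or $\theta=0$ and $\kappa<\kappa_*$.
\end{itemize}
Let $\theta_+=\max(\theta,0)$ and $0<\delta<1/2-\theta_+$. There is a set
$\cE\subset\NN$ with
\begin{equation}\label{count}
\#(\cE\cap[1,K])\le CK^{\frac12+\theta_++\delta},
\end{equation}
hence of density zero, and for each even $r>d/2$ there is a constant $C_r$, with
the following property. Let $N\ge1$, let $k\notin\cE$ be large enough, depending
on $N$ and $r$, and let $\|u_0-\phi_h\|_{H^r}\le h^{3N+C_r}$. Then the solution
of \eqref{nls} exists for $|t|\le h^{-N}$, and
\[
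\sup_{|t|\le h^{-N}}\|u(t)-e^{-it\lambda(h)}\phi_h\|_{H^r(M)}\le h^N.
\]
In particular $\|u(t)\|_{H^r(M\setminus U_{h^{1/2-\delta}})}\le2h^N$ for
$|t|\le h^{-N}$.
\end{theorem}

The second theorem shows that the exponent $1/2$, the constant $\kappa_*$ and the
presence of an exceptional set are all optimal. If $\cA$ is not constant, we fix
$q\ge1$ for which $|\gamma_q|$ is largest. Then $\gamma_q\ne0$.

\begin{theorem}\label{T:2}
Assume one of the following:
\begin{itemize}
\item[(i)] $\sigma=-1$, and either $\theta>0$, or $\theta=0$ and $\kappa>\kappa_*$;
\item[(ii)] $\sigma=1$, $\cA$ is not constant, and either $\theta>1/2$, or
$\theta=1/2$ and $\kappa>2\sqrt q/|\gamma_q|$;
\item[(iii)] $\sigma=1$, $\cA$ is not constant, and $0<\theta\le1/2$.
\end{itemize}
There are $c>0$ and a set $\cK\subset\NN$, which contains all large integers in
cases {\rm(i)} and {\rm(ii)}, and satisfies
$\#(\cK\cap[1,K])\ge cK^{\frac12+\theta}$ for large $K$ in case {\rm(iii)}, with
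the following property. For all $N,r\ge0$ and all large enough $k\in\cK$, there
is a smooth solution $u$ of \eqref{nls} on an interval $[0,T_h]$, with
$T_h\le C_{N,r}\,\mu^{-1}\ln(1/h)$, such that
\[
\|u(0)-\phi_h\|_{H^r}\le h^N,\qquad
\inf_{\vartheta\in\RR}\|u(T_h)-e^{i\vartheta}\phi_h\|_{L^2}\ge c\,\|\phi_h\|_{L^2}.
\]
\end{theorem}

\begin{rema}
On a surface with Gauss curvature $K_g$, the cross-section solves
$\cA''+K_g\cA=\cA^{-3}$. It is therefore nonconstant as soon as $K_g$ is
nonconstant along $\Gamma$. For the cubic equation on such a surface
$\theta=\frac12-2s$. The defocussing threshold is then $s=0$, which is the
scaling exponent, and the focussing threshold is $s=1/4$.
\end{rema}

\begin{rema}
The instability in \cite{BGT,Ban,Tho} is a drift of the relative phase of two
beams of slightly different amplitudes. In Theorem \ref{T:2} the phase is
factored out, and the shape of the beam changes. The mechanisms themselves are
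known in optics. Case (i) is the modulational instability. Cases (ii) and (iii)
are analogues of the sideband instability of Matera et al.\ \cite{MMRS}, and of
the geometric parametric instability predicted by Longhi \cite{Lon} and observed
by Krupa et al.\ \cite{Kru}.
\end{rema}

\begin{rema}
Theorem \ref{T:1} includes energy supercritical equations, for which the
existence of the solution up to time $h^{-N}$ is part of the conclusion. Its
neighbourhood of $\phi_h$ shrinks as $N$ grows, and we do not claim stability
for all time. In Theorem \ref{T:2} we do not claim that the solution leaves the
tube around $\Gamma$.
\end{rema}

\begin{Notations}
We let $0\in\NN$, $D=-i\p$, and
\[
\e=h^{1/2},\qquad\nu=h\mu=\kappa h^{1-\theta}.
\]
Functions and operators are families indexed by $k$. Membership in a class is
always meant with bounds independent of $k$, and
$\e^\infty\mathcal X=\bigcap_N\e^N\mathcal X$. Constants $c,C$ do not depend on
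$k$, and $a\sim b$ means $cb\le a\le Cb$. When the $i$th step of an iteration
makes a correction of size $\cO(h^{ci})$ in each of countably many seminorms,
\emph{asymptotic summation} means stopping at a step $i(k)$ which tends to
infinity slowly enough.
\end{Notations}

\section{Outline of Proof}

Since the error in \eqref{qm} is $\cO(h^\infty)$, Theorem \ref{T:1} reduces to a
polynomial bound for the linearized flow. The frequency $\lambda(h)$ lies deep
inside the spectrum of $-\Delta_g$, so the conserved energy is far from definite.
Moreover the linearized equation involves all waves on $M$ which cross $\Gamma$,
and we know nothing about their spectrum.

Only the coupling between a perturbation $w$ and its conjugate $\bar w$ can change
the $L^2$ norm. We remove this coupling to all orders, and we leave the rest of
the operator undiagonalized. For waves whose momentum differs from that of the
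beam by much more than $h^{-1/2}$, the homological equation is elliptic. It is
solved by a local symbol calculus, in the manner of Taylor's decoupling of
systems \cite{Tay}. The remaining waves are combinations of linear quasimodes on
$\Gamma$. Their small divisors are explicit, and they are controlled by removing
a few values of $k$. What is left of the coupling is a family of $2\times2$
matrices, and the sign of $\sigma$ enters only there. We obtain an almost
conserved positive quadratic form. It agrees with the $L^2$ norm away from
$\Gamma$, and so it can be transplanted to any manifold containing the tube.

For Theorem \ref{T:2} we find a $2\times2$ block with a nonreal eigenvalue. We
follow the growing mode until it is comparable to $\phi_h$, by a two-scale
version of the method of Grenier \cite{Gre}.

\section{A toy model}

This section is heuristic and is not used later. If the transversal profile of
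the beam is frozen, \eqref{nls} becomes an equation on the circle whose nonlinear
term has a coefficient proportional to $\sigma\mu\cA(x)^{-p/2}$. Linearize it at
the wave $e^{ikx}$. The $q$th Fourier coefficient of $\cA^{-p/2}$ couples the
frequencies $k+j$ and $k-j-q$, with strength $\mu|\gamma_q|$. This pair grows if
\[
\Big|\tfrac12\big(j^2+(j+q)^2\big)-qk+\sigma\mu\gamma_0\Big|<\mu|\gamma_q|.
\]
For $q=0$ and $j\ne0$ this requires $\sigma=-1$ and $\mu>\kappa_*$. For $q\ge1$
the relevant $j$ are close to $\sqrt{qk}$, where consecutive squares are about
$2\sqrt{qk}$ apart. So every $k$ is unstable if $\mu\gg\sqrt k$, and a proportion
of order $\mu/\sqrt k$ is unstable if $1\ll\mu\ll\sqrt k$.

\section{Geometry near the geodesic}

A periodic orthonormal frame of the normal bundle and the exponential map give
coordinates $(x,y)\in\TT\times\RR^n$ near $\Gamma$, where $\TT=\RR/2\pi\ZZ$. The
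index $0$ refers to $x$. The metric is the identity matrix at $y=0$, and
$g^{00}=1+\cO(|y|^2)$ because $\Gamma$ is a geodesic. We extend $g$ from a small
tube to $X=\TT\times\RR^n$, making it Euclidean for large $|y|$. We fix a cutoff
$\chi(y)$ supported in that tube, with $0\le\chi\le1$ and $\chi=1$ near $0$.

Let $\varrho=(\det g)^{1/2}$ and $z=y/\e$, and let $\beta$ be a real number, to be
chosen shortly. Define the operator $P$ by
\begin{equation}\label{conj}
-\Delta_g\big(e^{ikx}\varrho^{-1/2}U(x,y/\e)\big)
=e^{ikx}\varrho^{-1/2}\big((k^2+2\beta k+kP)U\big)(x,y/\e).
\end{equation}
It is self-adjoint on $L^2(X,dx\,dz)$ with domain $H^2$. Explicitly,
\begin{equation}\label{P}
P=\sum_{i,i'=0}^n\Theta_i\,g^{ii'}(x,\e z)\,\Theta_{i'}-\e^{-2}-2\beta+\e^2V_0(x,\e z),
\end{equation}
where $\Theta_0=\e^{-1}+\e D_x$, $\Theta_i=D_{z_i}$ for $i\ge1$, and
$V_0\in C_c^\infty$ is real.

Let $\cP$ be the class of polynomials in $z$, $D_z$, $\e D_x$ whose coefficients
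are bounded on $X$ together with all their $(x,z)$ derivatives. Taylor's formula
gives
\begin{equation}\label{PB}
P=2D_x+B,\qquad B\in(\e D_x)^2+H(x)-2\beta+\e\cP .
\end{equation}
The operator $B\in\cP$ has order two in $(\e D_x,D_z)$, with the uniformly
elliptic principal symbol $b_2=\sum g^{ii'}(x,\e z)\eta_i\eta_{i'}$. The operator
$H(x)$ is the Weyl quantization of a real quadratic form on $T^*\RR^n$. This form
is the quadratic part of the geodesic Hamiltonian, so that $H/2$ generates the
linearized geodesic flow, with $x$ as time.

We recall the Floquet reduction of $2D_x+H$; see \cite{BL,Ral}, and
\cite[Chapter 4]{Fol} for metaplectic operators. Let $\mathcal W(x)$ be the
propagator of $i\p_x=H(x)/2$. Let $\psi_m$, $m\in\NN^n$, be the normalized
Hermite functions, and define $\hat m_i$ by $\hat m_i\psi_m=m_i\psi_m$. The
Jacobi fields $Y_i$ give a symplectic basis in which the linearized Poincar\'e
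map is a product of rotations. Hence there are a metaplectic operator $\cM_0$ and
a real number $\beta$ such that
$\mathcal W(2\pi)=\cM_0e^{-2\pi i(\omega\cdot\hat m+\beta)}\cM_0^{-1}$. This fixes
$\beta$. The metaplectic family
$\cM(x)=\mathcal W(x)\cM_0e^{ix(\omega\cdot\hat m+\beta)}$ is periodic, and the
functions
\[
f_a=(2\pi)^{-1/2}e^{ijx}\cM(x)\psi_m,\qquad a=(j,m)\in\ZZ\times\NN^n,
\]
form an orthonormal basis of $L^2(X)$. They satisfy
\begin{equation}\label{L}
Lf_a=2\xi_af_a,\qquad L:=2D_x+H(x)-2\beta,\qquad\xi_a:=j+\omega\cdot m.
\end{equation}

Conjugation by $\cM^{\pm1}$ takes $z$ and $D_z$ to linear combinations of $z$ and
$D_z$, and it takes $D_x$ to $D_x$ plus a quadratic polynomial in $(z,D_z)$. All
the coefficients are smooth in $x$. It follows that the Schwartz space $\cS$ of
$X$ consists of the functions whose coefficients in the basis $(f_a)$ decay
rapidly. Also, if $\sj f_a=jf_a$ and $\sm f_a=mf_a$, then $\sm$ and $\sj-D_x$ are
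quadratic polynomials in $(z,D_z)$ with smooth coefficients.

Finally, $2\pi|f_0(x,\cdot)|^2$ is the Gaussian probability density with
covariance $\frac12YY^*$, where $Y=(Y_1,\dots,Y_n)$. Integrating in $z$, we see
that \eqref{gamma} is the same as
\begin{equation}\label{gamma2}
\gamma_q=\frac p2\int_Xe^{-iqx}|f_0|^{p+2}\,dx\,dz .
\end{equation}

\section{Preliminaries on operator classes}

\subsection{Symbols}
Let $\Psi^r$ be the class of operators $b(x,z,\e D_x,D_z)$ on $X$ whose symbols
satisfy
\[
|\p_{x,z}^\alpha\p_\eta^{\alpha'}b(x,z,\eta)|\le C_{\alpha\alpha'N}(1+|z|)^{-N}(1+|\eta|)^{r-|\alpha'|}
\qquad\text{for all }\alpha,\alpha',N.
\]
In the variables $(x/\e,z)$ these are bounded families of ordinary symbols, so
the calculus of \cite[\S18.1]{Hor} applies uniformly. Thus $\Psi^0$ is bounded on
$L^2$, the classes are stable under adjoints, and the usual rules for products
and asymptotic sums hold. This includes products with elements of $\cP$, whose
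growth in $z$ is absorbed by the decay of $b$. We stress that
\begin{equation}\label{Dx}
[D_x,\Psi^r]\subset\Psi^r ,
\end{equation}
with no loss in $\e$, because the commutator has symbol $D_xb$.

\subsection{Matrices}
For $a=(j,m)$ put
\[
\la a\ra=1+|j|+|m|,\qquad[a]=1+\e|j|+|m|,
\]
so that $[a]\le[b]\la a-b\ra$. We define three classes of operators by conditions
on the entries $F_{ab}=\la Ff_b,f_a\ra$. Each condition is required for every $N$.
\begin{align*}
F\in\cR:&\quad|F_{ab}|\le C_N\la a-b\ra^{-N}[a]^{-N},\\
F\in\cB:&\quad|F_{ab}|\le C_N\la a-b\ra^{-N},\\
F\in\cT:&\quad|F_{ab}|\le C_N\la a-b\ra^{-N}\min([a],[b])^{N'}\quad\text{for some }N'=N'(N).
\end{align*}
On $L^2(X)^2$ we use the basis $(f_{j,m},0)$, $(0,\overline{f_{-j,m}})$, indexed by
$(j,m,+)$ and $(j,m,-)$ respectively. We make the same definitions there, the
sign being ignored in $\la a-b\ra$ and $[a]$.

\begin{lemma}\label{L:calc}
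The following hold on $L^2(X)$ and on $L^2(X)^2$.
\begin{itemize}
\item[(i)] The classes $\cR\subset\cB\subset\cT$ are algebras stable under
adjoints, and $\cR$ is an ideal of $\cT$. If $F\in\cB$, then $F$ is bounded on
$L^2$ and $e^F\in\cB$.
\item[(ii)] If $\e|j|\le C$, then elements of $\cT$ preserve $e^{ijx}\cS$.
\item[(iii)] We have $\cP\subset\cT$, $\Psi^r\subset\cT$ and $\Psi^{-\infty}\subset\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
For $F,F'\in\cT$ we have
\[
|(FF')_{ab}|\le C\sum_c\la a-c\ra^{-N}[c]^{N'}\la c-b\ra^{-N_1}[b]^{N_1'}.
\]
Use $[c]\le[b]\la c-b\ra$ and take $N_1=N+N'+d+1$. The sum is then at most
$C\la a-b\ra^{-N}[b]^{N'+N_1'}$, and the bound in terms of $[a]$ follows by
taking adjoints. The same computation proves the ideal property and (ii). The
class $\cB$ is also defined by the Schur norms with weights $\la a-b\ra^N$. These
are submultiplicative, which gives the rest of (i).

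If $F$ is in $\cP$ or $\Psi^r$, then $e^{-ijx}Fe^{ijx}$ is obtained by replacing
$\e D_x$ with $\e D_x+\e j$. It is continuous on $\cS$, with bounds polynomial in
$\e j$. The Schwartz seminorms of $f_{0,m}$ are polynomially bounded in $m$. So
for $b=(j,m)$ and $a=(j',m')$ we get
$|F_{ab}|\le C_N(1+|j-j'|+|m'|)^{-N}[b]^{N'}$. Since
$\la a-b\ra\le(1+|j-j'|+|m'|)[b]$, and the same argument applies to $F^*$, we
have $F\in\cT$. If $F\in\Psi^{-\infty}$, then $(1+(\e\sj)^2+|\sm|^2)^NF\in\Psi^0$,
so $|F_{ab}|\le C_N[a]^{-2N}$. The geometric mean of this bound and the previous
one shows that $F\in\cR$.
\end{proof}

\section{Quasimodes}\label{S:quasi}

\subsection{Linear quasimodes}
We need the classical quasimodes in the following form, which is proved in
Appendix \ref{A:lin}.

\begin{proposition}\label{P:lin}
There are a unitary operator $\cU\in\cB\cap(1+\e\cT)$ and real numbers $\Lambda_a$
such that the operator $\widetilde P$ defined by
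\[
\widetilde Pe_a=\Lambda_ae_a,\qquad e_a=\cU f_a,
\]
satisfies $P-\widetilde P\in\e^\infty\cT$. Moreover there are $C_0,\delta_0>0$
and numbers $c_m=\cO((1+|m|)^{C_0})$, independent of $k$, such that
\begin{equation}\label{Lambda}
k\Lambda_a=2(k+\beta)\xi_a+\xi_a^2+c_m+\cO(\e[a]^{C_0})\qquad\text{for }a=(j,m),\ [a]\le k^{\delta_0}.
\end{equation}
\end{proposition}

Since $\cU\in\cB$, the classes $\cR,\cB,\cT$ do not change if $f_a$ is replaced
by $e_a$. In Sections \ref{S:nf} and \ref{S:inst}, matrix entries refer to the
basis $(e_{j,m},0)$, $(0,\overline{e_{-j,m}})$.

\subsection{The nonlinear quasimode}
Put $\rho(x,z)=\varrho(x,\e z)^{-p/2}$. By \eqref{conj}, the substitution
\begin{equation}\label{ansatz}
u=\mu^{1/p}e^{-it\lambda}e^{ikx}\varrho^{-1/2}U(kt,x,y/\e),\qquad\lambda=k^2+2\beta k+kE,
\end{equation}
transforms \eqref{nls} near $\Gamma$ into
\begin{equation}\label{nlsU}
i\p_tU=(P-E)U+\sigma\nu\rho|U|^pU.
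\end{equation}
The next statement is the construction of \cite{Tho,ACMT}.

\begin{proposition}\label{P:nl}
There are $\Phi\in f_0+(\e+\nu)\cS$, with $\la\Phi,f_0\ra=1$, and $E\in\RR$ such
that
\begin{equation}\label{Phi}
(P-E)\Phi+\sigma\nu\rho|\Phi|^p\Phi\in\e^\infty\cS.
\end{equation}
They are unique modulo $\cO(\e^\infty)$, and
$E=\Lambda_0+\frac2p\sigma\nu\gamma_0+\cO(\nu(\e+\nu))$.
\end{proposition}

\begin{proof}
Let $G(\Phi)=(P-L)\Phi+\sigma\nu\rho|\Phi|^p\Phi$ and $E(\Phi)=\la G(\Phi),f_0\ra$.
By \eqref{dio} and \eqref{L}, the operator $L$ has a continuous inverse on
$\cS\cap f_0^\perp$. The problem is to find, modulo $\e^\infty\cS$, a fixed point of
\[
\Phi\longmapsto f_0-L^{-1}\big(G(\Phi)-E(\Phi)\Phi\big).
\]
Since $(P-L)\cS\subset\e\cS$, this map gains a factor $\e+\nu$ on differences of
families in $\cS$. Iteration from $f_0$ and asymptotic summation give existence,
and the same gain gives uniqueness. Pairing \eqref{Phi} with $\Phi$ shows that
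$\Im E=\cO(\e^\infty)$, so we may take $E$ real. Pairing \eqref{Phi} with $e_0$
and using \eqref{gamma2} gives the expansion of $E$.
\end{proof}

We define $\phi_h=\mu^{1/p}\chi(y)e^{ikx}\varrho^{-1/2}\Phi(x,y/\e)$, and
$\lambda(h)$ by \eqref{ansatz}. Then \eqref{qm} holds in every Sobolev norm.

\subsection{The linearized operator}
Write $U=\Phi+w$ in \eqref{nlsU}. The linear part of the equation for
$v=(w,\bar w)$ is $i\p_tv=\cL v$, where $\cL=\cL_0+\cF$,
\[
\cL_0=\begin{pmatrix}P-E&0\\0&-(\overline P-E)\end{pmatrix},\qquad
\cF=\begin{pmatrix}V&W\\-\overline W&-V\end{pmatrix}\in\nu\Psi^0,
\]
and $V=\sigma\nu(1+\frac p2)\rho|\Phi|^p$, $W=\sigma\nu\frac p2\rho|\Phi|^{p-2}\Phi^2$.
Let $J=\diag(1,-1)$ and $F^\dagger=JF^*J$. Then $\cL_0^\dagger=\cL_0=\cL_0^*$ and
$\cF^\dagger=\cF$. By Proposition \ref{P:lin}, $\cL_0-\cD\in\e^\infty\cT$, where
$\cD$ is diagonal with entries
\[
\sd_{(j,m,\pm)}=\pm(\Lambda_{\pm j,m}-E).
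\]
Suppose that $\e|j|,\e|j'|\le C$. By \eqref{gamma2}, \eqref{Lambda} and
Proposition \ref{P:nl}, the compression of $\cD+\cF$ to the two basis vectors
with indices $(j,0,+)$ and $(j',0,-)$ is
\begin{equation}\label{block}
h\begin{pmatrix}2(k+\beta)j+j^2+\sigma\mu\gamma_0&\sigma\mu\gamma_{j-j'}\\
-\sigma\mu\overline{\gamma_{j-j'}}&2(k+\beta)j'-j'^2-\sigma\mu\gamma_0\end{pmatrix}
+\cO(\e^3+\nu\e+\nu^2).
\end{equation}

\section{A normal form for the linearized equation}\label{S:nf}

In this section and the next we work under the assumptions of Theorem \ref{T:1}.
In particular $\nu=o(\e)$. We set
\[
\theta_1=\theta_++\delta/2,\qquad G=h^{1-\theta_1},\qquad R=k^{\delta_1},
\]
where $\delta_1>0$ is small in terms of $\delta,\tau,n,C_0,\delta_0$. Note that
$\nu/G=\cO(h^{\delta/2})$.

\subsection{Small divisors}
Let $\cE$ be the set of $k$ for which there are $(j,m)$ and $(j',m')$ in
$\ZZ\times\NN^n$ with $|j|\le R\sqrt k$, $0<|j+j'|+|m|+|m'|\le3R$ and
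\begin{equation}\label{bad}
\big|2(k+\beta)(\xi_{j,m}+\xi_{j',m'})+\xi_{j,m}^2+\xi_{j',m'}^2\big|<k^{\theta_1}.
\end{equation}
At most $CK^{1/2+(2n+2)\delta_1}$ quadruples $(j,m,j',m')$ occur for $k\le K$.
Since $m$ and $m'$ have nonnegative entries, $(j+j',m+m')\ne0$. By \eqref{dio},
the coefficient of $k$ in \eqref{bad} is therefore at least $cK^{-\tau\delta_1}$
in modulus. Each quadruple thus excludes at most $CK^{\theta_1+\tau\delta_1}$
values of $k\le K$. This proves \eqref{count}. From now on $k\notin\cE$.

We split the indices into blocks. For each $|j|\le k^{3/8}$, the pair
$(j,0,\pm)$ is a \emph{low} block, with orthogonal projector $\Pi_j$. Put
$\Pi=\sum_j\Pi_j\in\cR$. All the other indices with sign $+$ form one block, and
all the other indices with sign $-$ form another. Their projectors are
$\Pi_\pm=\frac12(1\pm J)(1-\Pi)$.

\begin{lemma}\label{L:div}
Let $a,b$ be in different blocks, with $[a],[b],\la a-b\ra\le R$. Then
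$|\sd_a-\sd_b|\ge cG$. If $a$ or $b$ is low, then
$|\sd_a-\sd_b|\ge c\la a-b\ra^{-\tau}$.
\end{lemma}

\begin{proof}
If $a=(j,m,\pm)$ and $b=(j',m',\pm)$ have the same sign, \eqref{Lambda} gives
\[
\sd_a-\sd_b=2\big(j-j'\pm\omega\cdot(m-m')\big)+\cO(\e R^{C_0+2}).
\]
Both claims then follow from \eqref{dio}.

If $a=(j,m,+)$ and $b=(-j',m',-)$, then $k(\sd_a-\sd_b)$ is the expression in
\eqref{bad}, up to an error $\cO(R^{C_0}+\mu)=o(k^{\theta_1})$. When
$(j+j',m,m')\ne0$, the first claim holds because $k\notin\cE$. When
$(j+j',m,m')=0$, the expression equals $2j^2$. In that case $|j|>k^{3/8}$ since
the blocks differ, so the first claim holds, and neither index is low. Finally,
if one index is low, then $\xi_{j,m}^2+\xi_{j',m'}^2=\cO(k^{3/4})$ and one of
$m,m'$ vanishes. The first term in \eqref{bad} then has modulus at least
$ck\la a-b\ra^{-\tau}$, and it dominates the others.
\end{proof}

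\subsection{The homological equation}
By Lemma \ref{L:calc}, $\cC=\Psi^0+\cR$ is an algebra of bounded operators on
$L^2(X)^2$. The block diagonal part of $F\in\cC$ is
\[
F^\flat=\sum_j\Pi_jF\Pi_j+\Pi_+F\Pi_++\Pi_-F\Pi_- .
\]
Since $\Pi\in\cR$, we have $F^\flat-\frac12(F+JFJ)\in\cR$. In particular
$F^\flat\in\cC$.

\begin{lemma}\label{L:hom}
Let $F=F^\dagger\in\cC$. There is $T=-T^\dagger\in\Psi^{-2}+G^{-1}\cR$ such that
\[
[\cL_0,T]+F-F^\flat\in\e^\infty\cR,\qquad\|\Pi T\|+\|T\Pi\|\le C.
\]
\end{lemma}

\begin{proof}
We first solve the equation modulo $\cR$. Let $T_1$ be an antidiagonal $2\times2$
matrix of operators, with upper right entry $T_{12}$. Since
$\overline P=-2D_x+\overline B$, the upper right entry of $[\cL_0,T_1]$ is
\begin{equation}\label{syl}
(B-E)T_{12}+T_{12}(\overline B-E)+2[D_x,T_{12}].
\end{equation}
The large operator $D_x$ appears only through a commutator. Let $b$ be the symbol
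of an element of $\Psi^r$, and let $T_{12}\in\Psi^{r-2}$ have symbol $b/(2+2b_2)$.
By \eqref{PB} and \eqref{Dx}, the operator \eqref{syl} has symbol $b$ modulo
$\Psi^{r-1}$. The lower left entry is treated in the same way. Iterating and
summing the symbols asymptotically, we find an antidiagonal $T_1\in\Psi^{-2}$ with
\[
[\cL_0,T_1]+\tfrac12(F-JFJ)\in\Psi^{-\infty}+\cR=\cR .
\]

Now $T_1^\flat=\sum_j\Pi_jT_1\Pi_j$ is antidiagonal and belongs to $\cR$. Also
$[\cL_0,T_1^\flat]\in\cR$, because the two entries of $\cD$ on a low block differ
by $\cO(1)$. Hence
\[
F':=[\cL_0,T_1-T_1^\flat]+F-F^\flat\in\cR .
\]
Since $\cD$ commutes with $\Pi_j$, we have
\[
(F')^\flat=\sum_j\Pi_j[\cL_0-\cD,T_1-T_1^\flat]\Pi_j\in\e^\infty\cR.
\]
The entries of $F'$ with $\max([a],[b],\la a-b\ra)>R$ also form an element of
$\e^\infty\cR$.

For the pairs $(a,b)$ in Lemma \ref{L:div}, set
$(T_2)_{ab}=-F'_{ab}/(\sd_a-\sd_b)$, and let all other entries of $T_2$ vanish.
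That lemma gives $T_2\in G^{-1}\cR$ and $\Pi T_2,T_2\Pi\in\cR$. Thus
$T=T_1-T_1^\flat+T_2$ satisfies the equation and the bounds. So does
$-T^\dagger$, and we take the mean of the two.
\end{proof}

\begin{proposition}\label{P:nf}
Let $N\ge1$. There are a finite product $S$ of operators $e^T$, with
$T\in(\nu/G)(\Psi^{-2}+\cR)$, and $Z=Z^\flat=Z^\dagger\in\nu\cC$, such that, in
operator norm on $L^2(X)^2$,
\[
S^{-1}\cL S=\cL_0+Z+\cO(h^N),\qquad\Pi_jZ\Pi_j=\Pi_j\cF\Pi_j+\cO(\nu^2).
\]
\end{proposition}

\begin{proof}
Suppose that $\cL$ has been conjugated to $\cL_0+Z+F+\cO(h^N)$, where
$Z=Z^\flat=Z^\dagger\in\nu\cC$ and $F=F^\dagger\in\nu(\nu/G)^i\cC$. For $i=0$ this
holds with $Z=0$ and $F=\cF$. Lemma \ref{L:hom} gives a solution $T$ of the
homological equation for $F$ with
\[
T\in(\nu/G)^{i+1}(\Psi^{-2}+\cR),\qquad\|\Pi T\|+\|T\Pi\|\le C\nu.
\]
Since $T$ maps $L^2$ to $H^2$, the operator $e^T$ preserves the domain of $\cL_0$.
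With $\ad F=[F,T]$, we get
\[
e^{-T}(\cL_0+Z+F)e^T=\cL_0+(Z+F^\flat)+F_++\cO(h^N),
\]
where, for a large enough fixed $I$,
\[
F_+=\sum_{l=1}^I\frac1{l!}\ad^l\Big(Z+F+\frac{F^\flat-F}{l+1}\Big)\in\nu(\nu/G)^{i+1}\cC .
\]
We have $F_+^\dagger=F_+$, so the induction continues. After finitely many steps
$F=\cO(h^N)$.

Every term of $F_+$ is a product of at least two bounded factors taken from
$T,Z,F,F^\flat$. Each of these factors has norm $\cO(\nu)$ after multiplication
by $\Pi$ on either side. Applying this to the first and last factors gives
$\Pi F_+\Pi=\cO(\nu^2)$. So all steps after the first change $\Pi_jZ\Pi_j$ by
$\cO(\nu^2)$.
\end{proof}

\subsection{An almost conserved quadratic form}

\begin{proposition}\label{P:form}
For every $N\ge1$ there is a self-adjoint operator $\cN$ on $L^2(X)^2$ such that,
for large $k\notin\cE$,
\begin{itemize}
\item[(i)] $ch^{2N}\le\cN\le C$;
\item[(ii)] $|\Im\la\cN\cL v,v\ra|\le h^N\la\cN v,v\ra$ for all $v\in H^2(X)^2$;
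\item[(iii)] $\|[\cL_0,\chi(\e z)](\cN-1)\|=\cO(h^\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Proposition \ref{P:nf} with $3N+1$ in place of $N$. Since
$(\cL_0-\cD)\Pi\in\e^\infty\cR$,
\begin{equation}\label{split}
S^{-1}\cL S=\bigoplus_jA_j\oplus\cL_\perp+\cO(h^{3N+1}),
\end{equation}
where
\[
A_j=\Pi_j(\cD+Z)\Pi_j,\qquad\cL_\perp=(1-\Pi)\cL_0(1-\Pi)+\Pi_+Z\Pi_++\Pi_-Z\Pi_- .
\]
The operator $\cL_\perp$ is symmetric, because $Z^\dagger=Z$ and
$J\Pi_\pm=\pm\Pi_\pm$. Also $A_j^\dagger=A_j$, so $t_j=\frac12\tr A_j$ is real.

$\bullet$ Case $j\ne0$. The matrix $N_j=J(A_j-t_j)$ is Hermitian, and so is
$N_jA_j=t_jN_j+N_jJN_j$. Because $\nu=o(\e)$, the errors in \eqref{block} and the
term $\cO(\nu^2)$ in Proposition \ref{P:nf} are $o(h)$. Thus, uniformly in $j$,
\[
N_j=h\begin{pmatrix}j^2+\sigma\mu\gamma_0&\sigma\mu\gamma_0\\
\sigma\mu\gamma_0&j^2+\sigma\mu\gamma_0\end{pmatrix}+o(h).
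\]
The leading term has eigenvalues $hj^2$ and $h(j^2+2\sigma\mu\gamma_0)$. Under
either assumption of Theorem \ref{T:1} we get $ch\le N_j\le C$.

$\bullet$ Case $j=0$. Here we use gauge invariance. By \eqref{Phi},
$\cL(\Phi,-\overline\Phi)=\cO(h^\infty)$. Hence
$v_0=\Pi_0S^{-1}(\Phi,-\overline\Phi)$ has norm $\sqrt2+o(1)$, and
$A_0v_0=\cO(h^{3N+1})$. In an orthonormal basis of the block beginning with
$v_0/\|v_0\|$,
\[
A_0=\begin{pmatrix}0&b\\0&2t_0\end{pmatrix}+\cO(h^{3N+1}),\qquad|b|\le1 .
\]
Let $N_0=\diag(h^{2N},1)$ in this basis. Then
\[
|\Im\la N_0A_0v,v\ra|\le\tfrac12h^N\la N_0v,v\ra+Ch^{3N+1}\|v\|^2.
\]

Now put $\cN'=\bigoplus_jN_j\oplus1$ and $\cN=(S^{-1})^*\cN'S^{-1}$. Since
$S=1+o(1)$, (i) holds. Assertion (ii) follows from \eqref{split}, the errors
being absorbed by means of (i).

The operator $\cN-1$ is a finite sum of products $FF'$, with
$F\in\Psi^{-2}+\cR$ and $F'$ bounded. The commutator $[\cL_0,\chi(\e z)]$ has
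order one in $(\e D_x,D_z)$, and its coefficients are polynomially bounded and
supported in $|z|\ge c/\e$. The operators $F$, $\e D_xF$ and $D_zF$ remain
bounded after multiplication on the left by any polynomial in $z$. This proves
(iii).
\end{proof}

\section{Error estimates and proof of Theorem \ref{T:1}}

We return to $M$. In the rescaled time $kt$, the linearization of \eqref{nls} at
$e^{-it\lambda}\phi_h$ is generated by
\[
\cL_M=h(-\Delta_g-\lambda)J+\sigma h
\begin{pmatrix}(1+\frac p2)|\phi_h|^p&\frac p2|\phi_h|^{p-2}\phi_h^2\\
-\frac p2|\phi_h|^{p-2}\overline{\phi_h}^2&-(1+\frac p2)|\phi_h|^p\end{pmatrix}.
\]
Let $\|v\|_{H_h^r}=\|(1-h^2\Delta_g)^{r/2}v\|_{L^2}$.

\begin{proposition}\label{P:flow}
Let $N\ge1$ and let $r\ge0$ be even. For large $k\notin\cE$,
\[
\|e^{-it\cL_M}\|_{H^r_h\to H^r_h}\le Ch^{-N},\qquad|t|\le h^{-N}.
\]
\end{proposition}

\begin{proof}
Let $\mathbf w=(w_1,w_2)$ be a smooth solution of $i\p_t\mathbf w=\cL_M\mathbf w$.
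In the tube set
\[
\tilde v=\e^{n/2}\big(\varrho^{1/2}e^{-ikx}w_1,\ \varrho^{1/2}e^{ikx}w_2\big)(x,\e z),
\qquad v=\chi(\e z)\tilde v.
\]
Then $\|v\|\le\|\tilde v\|\le\|\mathbf w\|$. By \eqref{conj} and the rapid decay
of $\Phi$,
\[
i\p_tv=\cL v-[\cL_0,\chi(\e z)]\tilde v+\cO(h^\infty)\|\mathbf w\|.
\]
The only part of $\cL_M$ which is not self-adjoint is the antidiagonal potential,
and it is $\cO(h^\infty)$ where $\chi\ne1$. Therefore
\[
\frac d{dt}\|\mathbf w\|^2=2\Im\la\cL v,v\ra+\cO(h^\infty)\|\mathbf w\|^2.
\]
The commutator $[\cL_0,\chi(\e z)]$ is antisymmetric. Moving it to the other side
of the scalar product and using Proposition \ref{P:form}(iii), we get
\[
\frac d{dt}\la(\cN-1)v,v\ra=2\Im\la(\cN-1)\cL v,v\ra+\cO(h^\infty)\|\mathbf w\|^2.
\]
Let
\[
\mathcal Q=\|\mathbf w\|^2-\|v\|^2+\la\cN v,v\ra .
\]
Then $\la\cN v,v\ra\le\mathcal Q$ and
$ch^{2N}\|\mathbf w\|^2\le\mathcal Q\le C\|\mathbf w\|^2$. Adding the two
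identities gives $|d\mathcal Q/dt|\le3h^N\mathcal Q$. This proves the claim for
$r=0$.

The operator $h\cL_M$ is $-h^2\Delta_gJ$ plus multiplication by a matrix all of
whose derivatives $(h\p)^\alpha$ are bounded. By elliptic regularity,
$\|\mathbf w\|_{H_h^r}\sim\|\mathbf w\|+\|(h\cL_M)^{r/2}\mathbf w\|$. Since
$\cL_M$ commutes with its group, the general case follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Since $H^r$ is an algebra, \eqref{nls} has a local solution, which continues as
long as its $H^r$ norm stays bounded. Write $u=e^{-it\lambda}(\phi_h+w)$. There is
$A\ge0$, independent of $N$, such that the terms of degree at least two in $w$
have $H^r$ norm at most $h^{-A}\|w\|_{H^r}^2$ when $\|w\|_{H^r}\le1$.

By Proposition \ref{P:flow}, with $N+1$ in place of $N$, the linearized flow has
norm at most $Ch^{-N-1-r}$ on $H^r$ for original times $|t|\le h^{-N}$. Let
$m(t)$ be the supremum of $\|w\|_{H^r}$ between $0$ and $t$. While $m\le1$ and
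$|t|\le h^{-N}$, Duhamel's formula and \eqref{qm} give
\[
m\le Ch^{-N-1-r}\big(h^{3N+C_r}+h^{-N-A}m^2+\cO(h^\infty)\big).
\]
Take $C_r=A+2r+4$. If $m\le h^{2N+A+r+2}$, the right-hand side is
$\cO(h^{2N+A+r+3})$. By continuity, $m\le h^{2N+A+r+2}$ for all $|t|\le h^{-N}$
once $h$ is small. The last assertion of the theorem follows from the
localization of $\phi_h$.
\end{proof}

\section{Instability and proof of Theorem \ref{T:2}}\label{S:inst}

We now work under the assumptions of Theorem \ref{T:2}, and we put $q=0$ in case
(i). Since $0\le\theta<1$, the error in \eqref{block} is $o(\nu)$.

\subsection{Choice of the sidebands}
Given an integer $j_1\ge1$, set
\[
j_l=lj_1-q\,\frac{l(l-1)}2,\qquad a_l^\pm=(\pm j_{\pm l},0,\pm),\qquad l\in\ZZ.
\]
Note that $j_l+j_{-l}=-ql^2$. Let $A^{(l)}$ be the leading matrix in \eqref{block}
for the pair $a_l^\pm$. Its eigenvalues have imaginary parts $\pm\sg_l$, where
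\[
\sg_l=h\big(\mu^2|\gamma_{ql^2}|^2-\alpha_l^2\big)_+^{1/2},\qquad
\alpha_l=\tfrac12(j_l^2+j_{-l}^2)-ql^2(k+\beta)+\sigma\mu\gamma_0 .
\]
In particular $\sg_0=0$. We choose $j_1$ so that
\begin{equation}\label{choice}
\sg_1\ge c\nu,\qquad\sg_l\le\tfrac32\sg_1\quad\text{for all }l.
\end{equation}

$\bullet$ Case (i). Here $\sg_l^2=h^2(lj_1)^2(2\mu\gamma_0-(lj_1)^2)_+$. Let $j_1$
maximize $j^2(2\mu\gamma_0-j^2)$ over the positive integers. Testing $j=1$ if
$\theta=0$, and $j$ near $\sqrt{\mu\gamma_0}$ if $\theta>0$, we see that the
maximum is at least $c\mu^2$. This gives \eqref{choice} for all large $k$.

$\bullet$ Cases (ii) and (iii). Let $\cK$ be the set of $k$ for which some
$j_1\ge1$ satisfies
\begin{equation}\label{res}
|\alpha_1|=\big|j_1^2+qj_1+\tfrac12q^2-q(k+\beta)+\mu\gamma_0\big|\le\tfrac12\mu|\gamma_q|.
\end{equation}
Then $\sg_1\ge\frac{\sqrt3}2\nu|\gamma_q|$, while $\sg_l\le\nu|\gamma_q|$ by the
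choice of $q$. So \eqref{choice} holds. Condition \eqref{res} asks that
$j_1^2+qj_1$ lie in an interval of length $\mu|\gamma_q|$ located at
$qk(1+o(1))$. There, consecutive values of $j^2+qj$ are $2\sqrt{qk}(1+o(1))$
apart. Thus $\cK$ contains all large $k$ in case (ii). In case (iii), each $j_1$
between $\frac12\sqrt{qK}$ and $\frac34\sqrt{qK}$ satisfies \eqref{res} for at
least $cK^\theta$ integers $k\le K$, and each $k$ arises from a bounded number of
these $j_1$. This gives the lower bound on $\#(\cK\cap[1,K])$.

In all cases $\alpha_1=\cO(\mu)$, so $hj_1^2=q+\cO(\e+\nu)$. Hence $\e j_1$ is
bounded, and for each fixed $l$,
\begin{equation}\label{harm}
\sd_{a_l^\pm}=l(2j_1+q)+\cO(\e+\nu).
\end{equation}

\subsection{The growing mode and its harmonics}
Let $\cS_l=e^{ilj_1x}\cS^2$, and let $\pi_l$ be the orthogonal projector onto the
basis vectors with indices $a_l^\pm$.

\begin{lemma}\label{L:mode}
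\begin{itemize}
\item[(i)] There are $\Omega=2j_1+q+\cO(\e+\nu)$, with $\Im\Omega=\sg_1+o(\nu)$,
and $v\in\cS_1$ such that $(\cL-\Omega)v\in\e^\infty\cS_1$, $\|\pi_1v\|=1$ and
$v-\pi_1v\in\nu\cS_1$.
\item[(ii)] Let $i,i'\in\NN$ with $i+i'\ge2$, and put $l=i-i'$ and
$\Omega'=i\cdot\Omega-i'\cdot\overline\Omega$. For every $f\in\nu\cS_l$ there is
$v\in\cS_l$ with $(\cL-\Omega')v-f\in\e^\infty\cS_l$.
\end{itemize}
\end{lemma}

In (ii) and below, $i\cdot\Omega$ is the product of $\Omega$ with the integer $i$.

\begin{proof}
By Lemma \ref{L:calc}(ii), we may replace $\cL$ with $\cD+\cF$. Fix $l$, and let
$\Omega'$ be any complex number of the form $l(2j_1+q)+\cO(\e+\nu)$. Let $\pi'$
project onto the indices $a=(j,m,\pm)$, other than $a_l^\pm$, with
$|j-lj_1|+|m|\le k^{\delta_2}$. If $\delta_2>0$ is small, then \eqref{dio},
\eqref{Lambda} and \eqref{harm} give, for these indices,
\[
|\sd_a-\Omega'|\ge c(1+|m|)^{-\tau}.
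\]
So $\cG_0=(\cD-\Omega')^{-1}\pi'$ preserves $\cS_l$, and $\|\cG_0\cF\|\le h^c$ for
some $c>0$. The series $\cG=\sum_{I\ge0}(-\cG_0\cF)^I\cG_0$ inverts
$\pi'(\cD+\cF-\Omega')\pi'$, and it is holomorphic in $\Omega'$. It also
preserves $\cS_l$. Indeed each term does, the tails are smaller than any given
power of $h$ in $L^2$, and on the range of $\pi'$ each seminorm of $\cS_l$ is
bounded by a power of $k$ times the $L^2$ norm.

Take $v=v'+\cG(f-\cF v')$, with $v'$ bounded and in the range of $\pi_l$. The
$\pi'$ component of $(\cD+\cF-\Omega')v-f$ vanishes. Its $1-\pi_l-\pi'$ component
is $(1-\pi_l-\pi')(\cF v-f)$, which lies in $\e^\infty\cS_l$. Its $\pi_l$
component vanishes if and only if
\begin{equation}\label{schur}
\big(\pi_l(\cD+\cF-\cF\cG\cF)\pi_l-\Omega'\big)v'=\pi_l(f-\cF\cG f).
\end{equation}
The matrix on the left is $A^{(l)}-\Omega'+o(\nu)$.

For (i), take $l=1$ and $f=0$. Consider the circle of radius $c'\nu$ around the
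eigenvalue of $A^{(1)}$ with imaginary part $\sg_1$, where $c'>0$ is arbitrarily
small. On this circle $A^{(1)}-\Omega'$ has entries $\cO(\nu)$, and its
determinant has modulus at least $c'\nu\sg_1$. By Rouch\'e's theorem, the matrix
in \eqref{schur} is singular at some point $\Omega$ inside the circle. We let
$v'$ be a unit vector in its kernel.

For (ii), we have $\Im\Omega'\ge2\sg_1+o(\nu)$. By \eqref{choice}, $\Omega'$ is
at distance at least $c\nu$ from the spectrum of $A^{(l)}$. Since
$A^{(l)}-A^{(l)*}=\cO(\nu)$, the off-diagonal entry of a unitary triangular form
of $A^{(l)}$ is $\cO(\nu)$. Hence $(A^{(l)}-\Omega')^{-1}=\cO(\nu^{-1})$, and
\eqref{schur} has a bounded solution.
\end{proof}

Up to the error in \eqref{Phi}, the equation for $w=U-\Phi$ is
\begin{equation}\label{eqw}
i\p_tw=(P-E)w+\sigma\nu\rho\big(|\Phi+w|^p(\Phi+w)-|\Phi|^p\Phi\big).
\end{equation}
Fix $N_1\ge1$, and let $\zeta(t)=h^{N_1}e^{-it\Omega}$. We look for a formal
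solution
\[
(w,\bar w)=\sum_{i+i'\ge1}\zeta^i\bar\zeta^{i'}v_{ii'},\qquad v_{ii'}\in\cS_{i-i'},
\]
with $v_{10}$ given by Lemma \ref{L:mode}(i). The nonlinearity is a polynomial in
$(w,\bar w)$. So for $i+i'\ge2$ the equation for $v_{ii'}$ is the one in Lemma
\ref{L:mode}(ii), with a right-hand side $f\in\nu\cS_{i-i'}$ determined by the
earlier coefficients.

The two components of the series are conjugate if
$v_{i'i}=\mathsf Cv_{ii'}$, where $\mathsf C(v_1,v_2)=(\bar v_2,\bar v_1)$. Since
$\mathsf C\cL=-\cL\mathsf C$, this is compatible with the equations. We solve for
$i\ge i'$, replace $v_{ii}$ by $\frac12(v_{ii}+\mathsf Cv_{ii})$, and define the
other coefficients by this symmetry. We write the first component of $v_{ii'}$ as
$e^{ilj_1x}w_{ii'}$, where $l=i-i'$ and $w_{ii'}\in\cS$. These coefficients do not
depend on $N_1$.

\subsection{A two-scale equation}
To sum the series without losing powers of $h$, we treat $j_1x$ as an independent
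variable $\vartheta\in\TT$. For $w=\sum_lw_l(x,z)e^{il\vartheta}$ and $r\in\NN$,
put
\[
\|w\|_{(r)}^2=\sum_{l,a}(|l|+\la a\ra)^{2r}|\la w_l,f_a\ra|^2,\qquad
P^\sharp w=\sum_l\big(e^{-ilj_1x}\widetilde Pe^{ilj_1x}w_l\big)e^{il\vartheta}.
\]
Restriction to $\vartheta=j_1x$ turns $P^\sharp$ into $\widetilde P$. The group
$e^{-it\widetilde P}$ belongs to $\cB$ uniformly in $t$, because $\cU\in\cB$.
Conjugation by $e^{ilj_1x}$ only shifts the indices of a matrix in the basis
$(f_a)$. Hence
\begin{equation}\label{group}
\|e^{-itP^\sharp}w\|_{(r)}\le C_r\|w\|_{(r)},\qquad t\in\RR.
\end{equation}

Give weight one to $z,D_z$ and weight two to $D_x,D_\vartheta$. Conjugation by
$\cM^{\pm1}$ preserves the resulting filtration of polynomial differential
operators. Therefore, as for the ordinary Fourier-Hermite basis,
\[
\|w\|_{(r)}\sim\|(1+|D_x|+|D_\vartheta|+|D_z|^2)^rw\|_{L^2}+\||z|^{2r}w\|_{L^2}.
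\]
With $r_0=d+1$, the norm $\|w\|_{(r_0)}$ controls the $L^1$ norm of the Fourier
transform of $w$. Young's inequality then gives, for $r\ge r_0$,
\begin{equation}\label{tame}
\|ww'\|_{(r)}\le C_r\big(\|w\|_{(r)}\|w'\|_{(r_0)}+\|w\|_{(r_0)}\|w'\|_{(r)}\big).
\end{equation}

Consider \eqref{eqw} on $X\times\TT$, with $P^\sharp$ in place of $P$. For
$t\ge0$, $|\zeta|\le1$ and $k$ large, the partial sums
\[
w^I=\sum_{1\le i+i'\le I}\zeta^i\bar\zeta^{i'}e^{il\vartheta}w_{ii'},\qquad l=i-i',
\]
solve this equation with an error at most $C_{r,I}\nu|\zeta|^{I+1}$ in the norm
$\|\cdot\|_{(r)}$. Here the $\cO(h^\infty)$ errors have been absorbed, using
$|\zeta|\ge h^{N_1}$. Let $w$ be the exact solution whose initial value is an
asymptotic sum of the series at $t=0$. For large $k$ we have
$\|w(0)-w^I(0)\|_{(r)}\le C_{r,I}|\zeta(0)|^{I+1}$.

Fix $r\ge r_0$. As long as $w$ and $w^I$ stay in the unit ball of
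$\|\cdot\|_{(r)}$, Duhamel's formula, \eqref{group}, \eqref{tame} and
$\Im\Omega\ge c\nu$ give
\[
\|(w-w^I)(t)\|_{(r)}\le C_{r,I}|\zeta(t)|^{I+1}+C_r'\nu\int_0^t\|w-w^I\|_{(r)}\,dt',
\]
where $C_r'$ does not depend on $I$. Choose $I\ge1$ with
$(I+1)\Im\Omega\ge2C_r'\nu$. Gronwall's inequality gives
$\|w-w^I\|_{(r)}\le2C_{r,I}|\zeta|^{I+1}$. By continuity there are $c_r,C_r''>0$,
independent of $N_1$, such that for large $k$
\begin{equation}\label{grenier}
\|w\|_{(r)}\le1,\qquad\|w-w^1\|_{(r)}\le C_r''|\zeta|^2\qquad\text{as long as }|\zeta|\le c_r.
\end{equation}

Fix $c_*\le c_{r_0}$, small and independent of $N_1$, and define $T$ by
$|\zeta(T)|=c_*$. Then $T\le CN_1\nu^{-1}\ln(1/h)$, and $\|w\|_{(r_0)}\le1$ on
$[0,T]$. For $r>r_0$, the part of $[0,T]$ not covered by \eqref{grenier} has
length $\cO(\nu^{-1})$. By \eqref{group}, \eqref{tame} and Gronwall's inequality,
$\|w\|_{(r)}$ grows there by at most a bounded factor. So every norm
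$\|w\|_{(r)}$ is bounded on $[0,T]$, uniformly in $k$.

\subsection{End of the proof}
Let $U=\Phi+w|_{\vartheta=j_1x}$. Since $\e j_1$ is bounded, the coefficients of
$w|_{\vartheta=j_1x}$ in the basis $(f_a)$ decay faster than any power of $[a]$.
The operator $P-\widetilde P\in\e^\infty\cT$ maps such a function into
$\e^\infty\cS$, because $\la a\ra\le\e^{-1}[a]$. Hence $U$ solves \eqref{nlsU} on
$[0,T]$ modulo $\e^\infty\cS$.

Define $u_{\rm app}$ on $M$ by \eqref{ansatz}, multiplied by $\chi(y)$, and put
$T_h=hT\le CN_1\mu^{-1}\ln(1/h)$. On $[0,T_h]$, the function $u_{\rm app}$ solves
\eqref{nls} up to $\cO(h^\infty)$ in every Sobolev norm, and
$\|(h\p)^\alpha u_{\rm app}\|_{L^\infty}\le C_\alpha\mu^{1/p}$.

Let $u$ be the solution of \eqref{nls} with the same initial value. We compare
the two as in \cite[Proposition 8.1]{ACMT}. For an integer $r'>d/2$, the quantity
$m(t)=\|u-u_{\rm app}\|_{H_h^{r'}}$ satisfies, while $m\le1$,
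\[
m(t)\le\int_0^t\big(C\mu m+h^{-C}m^2\big)\,dt'+\cO(h^\infty).
\]
Since $e^{C\mu T_h}$ is bounded by a power of $1/h$, the solution exists and is
smooth on $[0,T_h]$, and $m=\cO(h^\infty)$ there.

At $t=0$ we have $\|u(0)-\phi_h\|_{H^r}\le C\mu^{1/p}h^{N_1-r}$. This is at most
$h^N$ if $N_1$ is large enough. At the final time, \eqref{grenier} with $r=r_0$
and Lemma \ref{L:mode}(i) give, in $L^2(X)$,
\[
U(T)=f_0+b_1f_{j_1,0}+b_2f_{-j_1-q,0}+\cO(c_*^2)+o(1),\qquad|b_1|^2+|b_2|^2=c_*^2 .
\]
The three basis functions are distinct, and $\Phi=f_0+o(1)$. If $c_*$ is small
enough, it follows that $\|U(T)-e^{i\vartheta}\Phi\|\ge c_*/2$ for every
$\vartheta\in\RR$ and all large $k$. The substitution \eqref{ansatz} multiplies
all $L^2$ norms by the same constant, and the cutoff changes them by
$\cO(h^\infty)$. This proves Theorem \ref{T:2}. \qed

\appendix

\section{A basis of linear quasimodes}\label{A:lin}

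We prove Proposition \ref{P:lin}. It is a version of the quantum Birkhoff normal
form at an elliptic orbit, with the uniformity that we have used above.

\subsection{Diagonalization}
Let $P_0=L+(\e\sj)^2$. It is diagonal in the basis $(f_a)$, with entries
$d_a=2\xi_a+hj^2$. By \eqref{PB}, $P-P_0\in\e\cP\subset\e\cT$. In this appendix
put $R=\e^{-1/(2\tau+12)}$, and let $F$ be the compression of $P-P_0$ to the
finite set of indices with $[a]\le R$. The discarded entries satisfy
$R<\min([a],[b])\la a-b\ra$, so
\[
P-P_0-F\in\e^\infty\cT .
\]

We claim that $F\in\e R^3\cB\subset\e^{3/4}\cB$. Expand \eqref{P} by Taylor's
formula, and write $D_x$ as $\sj$ plus a quadratic polynomial in $(z,D_z)$. For
any $I$, this expresses $P-P_0$ as a finite sum of terms $\e^lbA$ with $l\ge1$.
Here $A$ is a product of at most $l+2$ factors among $z,D_z,\e\sj$. The
coefficient $b$ is a smooth function of $x$ if $l<I$, and a bounded function on
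$X$ if $l\ge I$. By the ladder relations for Hermite functions, each factor of
$A$ has entries $\cO([a]\la a-a'\ra^{-N})$ in position $(a,a')$, for every $N$.
So the terms with $l<I$ contribute elements of $\e^lR^{l+2}\cB\subset\e R^3\cB$
to $F$. The others contribute entries $\cO(\e^IR^{I+2})$, at pairs of indices
whose distance is $\cO(\e^{-2})$. Since $I$ is arbitrary, the claim follows.

If $a\ne b$ and $[a],[b],\la a-b\ra\le R$, then \eqref{dio} gives
\[
|d_a-d_b|\ge2|\xi_a-\xi_b|-2\e R^2\ge c\la a-b\ra^{-\tau}.
\]
Suppose that we have reached $P_0+Z+F$, where $Z\in\e^{3/4}\cB$ is real and
diagonal, $F\in\e^{3l/4}\cB$ is Hermitian, and both are supported on the indices
with $[a]\le R$. Put $T_{ab}=-F_{ab}/(d_a-d_b)$ for the pairs above, and
$T_{ab}=0$ otherwise. Then $T=-T^*\in\e^{3l/4}\cB$, and $[P_0,T]+F$ is diagonal
modulo $\e^\infty\cB$. So $e^{-T}(P_0+Z+F)e^T$ has the same form, with $l+1$ in
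place of $l$.

By asymptotic summation we obtain a unitary $\cU\in\cB$ and a real diagonal
matrix $\Lambda$ with $\cU^*P\cU-\Lambda\in\e^\infty\cT$. The first generator $T$
lies in $\e\cT$, because the initial $F$ does. The product of the later
exponentials lies in $1+\e\cB$. Hence $\cU\in1+\e\cT$.

\subsection{The quasi-eigenvalues}
As an operator on $\cS$, we have $P=L+\e Q_1+\e^2Q_2+\cO(\e^3)$, where $Q_1$ and
$Q_2$ are symmetric differential operators independent of $k$. Formula \eqref{P}
is invariant under $(\e,z)\mapsto(-\e,-z)$, so $Q_1$ reverses parity in $z$. The
function $f=f_{0,m}$ has a definite parity, and therefore $\la Q_1f,f\ra=0$.

By \eqref{dio}, $L_m=L-2\omega\cdot m$ is invertible on $\cS\cap f^\perp$, with
bounds polynomial in $m$. Set
\[
f'=-L_m^{-1}Q_1f,\qquad c_m'=\la Q_1f'+Q_2f,f\ra\in\RR,\qquad
f''=-L_m^{-1}(Q_1f'+Q_2f-c_m'f).
\]
Then $\psi^{(k)}=f+\e f'+\e^2f''$ satisfies
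\[
\|(P-2\omega\cdot m-hc_m')\psi^{(k)}\|\le C\e^3(1+|m|)^C .
\]

Now let $a=(j,m)$ with $[a]\le k^{\delta_0}$, and apply this construction with
$k'=k+j$ in place of $k$. Put
\[
\psi(x,z)=e^{ijx}\psi^{(k')}\big(x,\sqrt{k'/k}\,z\big).
\]
Using \eqref{conj} for $k$ and for $k'$, we find
$(P-\Lambda')\psi=\cO(\e^3[a]^C)$ in $L^2$, where
\[
k^2+2\beta k+k\Lambda'=k'^2+2\beta k'+2k'\omega\cdot m+c_m'.
\]
That is, $k\Lambda'=2(k+\beta)\xi_a+\xi_a^2+c_m$, with
$c_m=c_m'-2\beta\,\omega\cdot m-(\omega\cdot m)^2$.

We also have $(P-\Lambda_a)e_a=\cO(\e^3[a]^C)$. Both $\psi$ and $e_a$ are equal
to $f_a+\cO(\e[a]^C)$, so $|\la\psi,e_a\ra|\ge1/2$ if $\delta_0$ is small. Since
$P$ is symmetric, it follows that $\Lambda_a-\Lambda'=\cO(\e^3[a]^C)$. This is
\eqref{Lambda}. \qed

\end{document}
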